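\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}

\begin{document}

\title[Nodal solutions from an extremal eigenvalue]{Nodal solutions of Yamabe-type equations from an extremal eigenvalue problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Julio-Batalla and Petean proved that on a closed cohomogeneity one manifold of positive Ricci curvature the equation $-\Delta_g u+\lambda u=\lambda|u|^{q-1}u$ has, for every $k$, an invariant solution vanishing on exactly $k$ principal orbits, provided $\lambda>0$ and $q>1$ is below the critical exponent of the action. We give a short, self-contained proof which needs neither shooting nor gluing. The solution is the $k$-th eigenfunction of a linear problem whose weight extremizes the $k$-th eigenvalue. The curvature is used only to know that the orbit space is an interval.
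\end{abstract}
\maketitle

\section{Introduction}

On a closed connected Riemannian manifold $(M^n,g)$, $n\geq3$, with scalar curvature ${\bf s}_g$, the {\it Yamabe equation} is
\begin{equation}\label{YE}
-a_n\Delta_g u+{\bf s}_g u=c\,|u|^{p_n-1}u,\qquad a_n=\frac{4(n-1)}{n-2},\quad p_n=\frac{n+2}{n-2}.
\end{equation}
Its positive solutions correspond to the metrics $u^{4/(n-2)}g$ of constant scalar curvature $c$. Solutions which change sign are called {\it nodal}. B. Ammann and E. Humbert \cite{AH} obtained such solutions by minimizing the second eigenvalue of the conformal Laplacian. With enough symmetry there are infinitely many: see W. Ding \cite{Ding} for the sphere, and M. Clapp and J. C. Fern\'andez \cite{CF} and J. Julio-Batalla \cite{J} for other manifolds. On the sphere, Fern\'andez and J. Petean \cite{FP} prescribed the number of components of the nodal set.

\vspace{.3cm}

This note is about the Yamabe-type equation
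\begin{equation}\label{YTE}
-\Delta_g u+\lambda u=\lambda|u|^{q-1}u,\qquad \lambda>0,\quad q>1,
\end{equation}
in the presence of a group $G$ of isometries acting with cohomogeneity one. Orbits are understood to be closed, so we may replace $G$ by its closure and take it to be compact. Let $m$ be the least dimension of an orbit, and put $p_G=\frac{n-m+2}{n-m-2}$, with $p_G=\infty$ if $m\geq n-2$. We give a new proof of the following result, which for positive Ricci curvature is the main theorem of Julio-Batalla and Petean \cite[Theorem 1.1]{JP}.

\begin{theorem}\label{main}
Let $G$ act isometrically on $(M,g)$ with cohomogeneity one. Suppose that $g$ has positive Ricci curvature or, more generally, that $M/G$ is an interval. If $\lambda>0$ and $1<q<p_G$, then for every integer $k\geq0$ equation \eqref{YTE} has a $G$-invariant solution of class $C^2$ whose nodal set is the union of exactly $k$ principal orbits.
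\end{theorem}

Principal orbits are connected if the two non-principal orbits have codimension at least two, which is the setting of \cite{JP}, and also whenever $G$ is connected. The nodal set then has exactly $k$ connected components. Since $p_n<p_G$ when $m>0$, the choice $q=p_n$, $\lambda={\bf s}_g/a_n$ gives:

\begin{corollary}
If $M/G$ is an interval, all orbits have positive dimension and ${\bf s}_g$ is a positive constant, then for every $k\geq1$ equation \eqref{YE} with $c={\bf s}_g$ has a nodal solution vanishing on exactly $k$ principal orbits.
\end{corollary}

Two methods have been used for results of this type. The proof in \cite{JP} shoots from both ends of $M/G$. It needs the monotonicity of the mean curvature of the orbits, an oscillation theorem obtained in \cite{FP} by a blow-up argument, and a study of two plane curves and their translates. This leads to two cases, one of which is settled by a further argument from \cite{FP}. A variant based on a Pohozaev identity gives at least $k$ components on the sphere \cite{FPP}. The second method, which goes back to Z. Nehari \cite{Nehari} (see also \cite{BW}), finds an optimal partition into $k+1$ pieces and shows that the least energy solutions on the pieces fit together. It was carried out through phase separation in elliptic systems by Clapp, A. Salda\~na and A. Szulkin \cite{CSS} on the sphere, and by Fern\'andez, O. Palmas and J. Torres Orozco \cite{FPT} for a class of cohomogeneity one metrics and $q\leq p_n$.

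In the proof given here the zeroes are counted only for a {\it linear} equation, and nothing has to be matched. For a weight $V\geq0$, the $k$-th invariant eigenvalue of
\[
-\Delta_g u+\lambda u=\nu^{-1}Vu
\]
is simple, and its eigenfunction vanishes on exactly $k$ orbits (we count from $k=0$). We maximize this eigenvalue $\nu$ over the unit ball of $L^{(q+1)/(q-1)}$. The equality case of H\"older's inequality forces the best weight to be a multiple of $|u|^{q-1}$, so a multiple of $u$ solves \eqref{YTE}.

The ingredients have a history. Extremizing an eigenvalue to produce a nodal solution is the idea of \cite{AH}, which corresponds to $k=1$; see \cite{HM,Henry} for that case with symmetries, and \cite{HPP} for higher eigenvalues. For regular Sturm--Liouville problems, the link between extremal eigenvalues on $L^p$ balls and nonlinear equations is well known \cite{Yan,YZ}. T. Weth \cite{Weth} obtained nodal information on solutions of superlinear equations by characterizing them as higher eigenfunctions of linear problems. P. Stefaniak \cite{S} recently used the simplicity of invariant eigenvalues, also proved with a Wronskian, to separate bifurcation branches. Integrability conditions like the one in Lemma \ref{compact} go back to R. Moore and Nehari \cite{MN}. Our contribution is to observe that the extremal eigenvalue argument proves Theorem \ref{main} for all $k$ and all $q<p_G$. No result of these papers is used below.

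Section 2 reduces Theorem \ref{main} to a statement on an interval, which is proved in Section 3.

\section{Preliminaries: the equation on the orbit space}

We recall the standard structure of a cohomogeneity one action \cite[Section 6.3]{AB}. The space $M/G$ is a circle or a compact interval. In the first case $M$ fibers over the circle, so $\pi_1(M)$ is infinite; Myers' theorem excludes this if the Ricci curvature is positive. In the second case there are exactly two non-principal orbits $M_1,M_2$. Let $d$ be the distance between them and $f=\operatorname{dist}(\cdot,M_1)$. The level sets of $f$ are the orbits, and $d-f=\operatorname{dist}(\cdot,M_2)$. The set $M\setminus(M_1\cup M_2)$ is diffeomorphic to the product of $(0,d)$ and a principal orbit, and on it $f$ is smooth with $|\nabla f|=1$. By invariance $\Delta_gf=h\circ f$ for a smooth function $h$ on $(0,d)$. Thus $\Delta_g(u\circ f)=(u''+hu')\circ f$, and \eqref{YTE} becomes
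\begin{equation}\label{ODE}
u''+hu'=\lambda(1-|u|^{q-1})u\qquad\text{on }(0,d).
\end{equation}

\begin{propo}\label{reduction}
With $N_i=n-\dim M_i$ we have
\begin{equation}\label{limits}
\lim_{t\to0}t\,h(t)=N_1-1,\qquad \lim_{t\to d}(t-d)\,h(t)=N_2-1.
\end{equation}
If $u\in C^2[0,d]$ solves \eqref{ODE} and $u'(0)=u'(d)=0$, then $u\circ f$ is a $C^2$ solution of \eqref{YTE}.
\end{propo}

\begin{proof}
In Fermi coordinates $(x,y)$ around $M_1$, with $y\in\re^{N_1}$, we have $f=|y|$. So $f^2$ is smooth near $M_1$, and $\Delta_gf^2=2N_1$ on $M_1$. As $\Delta_gf^2=2+2f\,h(f)$ off $M_1$, the first limit follows. When $y\to0$, the gradient of $u(|y|)$ tends to $0$ and its Hessian
\[
\frac{u'(|y|)}{|y|}\,\delta_{ij}+\Big(u''(|y|)-\frac{u'(|y|)}{|y|}\Big)\frac{y_iy_j}{|y|^2}
\]
tends to $u''(0)\delta_{ij}$. Hence $u\circ f$ is $C^2$ near $M_1$, and \eqref{YTE} holds on $M_1$ by continuity. The same argument applies at $M_2$.
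\end{proof}

The condition $q<p_G$ says that $(N_i-2)q<N_i+2$ for $i=1,2$. Theorem \ref{main} therefore follows from the next statement, which also contains \cite[Theorem 2.2]{JP}.

\begin{theorem}\label{zeros}
Let $\lambda>0$ and $q>1$. Let $h:(0,d)\to\re$ be continuous and satisfy \eqref{limits}, where $N_i\geq1$ and $(N_i-2)q<N_i+2$ for $i=1,2$. For every integer $k\geq0$, equation \eqref{ODE} has a solution $u\in C^2[0,d]$ with $u'(0)=u'(d)=0$ and with exactly $k$ zeroes in $[0,d]$. These zeroes are simple and lie in $(0,d)$.
\end{theorem}

\section{Proof of Theorem \ref{zeros}}

The hypotheses are symmetric under $t\mapsto d-t$, so estimates near the endpoints will be written only at $0$. Put
\[
\rho(t)=\exp\int_{d/2}^th,\qquad w(t)=\Big(1+\Big|\int_{d/2}^t\frac1\rho\,\Big|\Big)^{1/2}.
\]
Integrals without limits are over $(0,d)$, and $\|\cdot\|_p$ is the norm of $L^p=L^p((0,d),\rho\,dt)$. Let $H$ be the Hilbert space of locally absolutely continuous functions on $(0,d)$ for which the norm $\|\cdot\|$ of the following inner product is finite:
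\[
\langle u,v\rangle=\int(u'v'+\lambda uv)\rho.
\]
The upper bound on $q$ enters only through the first lemma.

\begin{lemma}\label{compact}
We have $w\in L^{q+1}$, and $|v|\leq C\|v\|\,w$ for all $v\in H$. The inclusion $H\subset L^{q+1}$ is compact.
\end{lemma}

\begin{proof}
By \eqref{limits}, $\rho=t^{N_1-1+o(1)}$ as $t\to0$. Hence $w^{q+1}\rho\leq t^{e+o(1)}$ with
\[
e=N_1-1-\tfrac{q+1}{2}\max\{N_1-2,0\}>-1,
\]
and $w\in L^{q+1}$. The Cauchy--Schwarz inequality gives $|v(t)-v(s)|\leq\|v\|\,|\int_s^t1/\rho|^{1/2}$. Together with $\lambda\int v^2\rho\leq\|v\|^2$, this yields first $|v(d/2)|\leq C\|v\|$ and then the pointwise bound. It also shows, by Arzel\`a--Ascoli, that a bounded sequence in $H$ has a pointwise convergent subsequence. This subsequence is dominated by a multiple of $w$, so it converges in $L^{q+1}$.
\end{proof}

Let $r=\frac{q+1}{q-1}$, the exponent conjugate to $\frac{q+1}2$, and let
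\[
B=\{V\in L^r:\ V\geq0,\ \|V\|_r\leq1\}.
\]
For $V\in B$ define $T_V:H\to H$ by $\langle T_Vu,v\rangle=\int Vuv\rho$. By H\"older's inequality and Lemma \ref{compact}, $T_V$ is a compact, self-adjoint, nonnegative operator. Put
\begin{equation}\label{minmax}
\nu_j(V)=\sup_{\substack{E\subset H\\ \dim E=j+1}}\ \min_{\substack{v\in E\\ \|v\|=1}}\int Vv^2\rho,\qquad j=0,1,2,\dots
\end{equation}
If $V\neq0$ these numbers are positive, as one sees by taking for $E$ the polynomials of degree at most $j$. By the min-max principle, $\nu_0\geq\nu_1\geq\cdots$ are then the positive eigenvalues of $T_V$, repeated according to multiplicity.

The next lemma is Sturm's oscillation theorem. Since the endpoints are singular, we include the classical proof.

\begin{lemma}\label{sturm}
Let $V\in B\setminus\{0\}$. Each $\nu_j=\nu_j(V)$ is a simple eigenvalue. Its eigenfunction $u_j$ is in $C^1(0,d)$, has exactly $j$ zeroes in $(0,d)$, all simple, and satisfies
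\begin{equation}\label{linear}
(\rho u_j')'=(\lambda-V/\nu_j)\,u_j\rho,\qquad \rho u_j'\to0\ \text{ at $0$ and at $d$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be an eigenfunction with eigenvalue $\nu>0$, that is,
\begin{equation}\label{weak}
\int\big(u'v'+(\lambda-V/\nu)uv\big)\rho=0\qquad\text{for all }v\in H.
\end{equation}
Then $\rho u'$ is locally absolutely continuous and $(\rho u')'=(\lambda-V/\nu)u\rho$. This linear equation has locally integrable coefficients, so its initial value problems have unique solutions. In particular the zeroes of $u$ are simple. The integrand in \eqref{weak} is $(\rho u'v)'$. Cutting $v$ off near one endpoint, we see that $\rho u'v\to0$ at the other, for every $v\in H$. The choice $v=1$ gives \eqref{linear}.

If $v$ is an eigenfunction with eigenvalue $\tilde\nu>0$, it follows that $W=\rho(u'v-uv')$ satisfies
\begin{equation}\label{wronskian}
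W'=(1/\tilde\nu-1/\nu)\,Vuv\rho,\qquad W(0)=W(d)=0.
\end{equation}
When $\tilde\nu=\nu$ we get $W\equiv0$, so $u$ and $v$ are proportional. Thus $\nu_0>\nu_1>\cdots$.

Let $I$ be an interval whose endpoints are zeroes of $u_j$ or belong to $\{0,d\}$. Then $v=u_j\mathbf 1_I$ is a nonzero element of $H$, and \eqref{weak} gives
\begin{equation}\label{piece}
\int Vv^2\rho=\nu_j\|v\|^2.
\end{equation}
If $u_j$ had $j+1$ zeroes, we would get $j+2$ such functions on disjoint intervals, and \eqref{piece} would hold on their span. Then \eqref{minmax} would give $\nu_{j+1}\geq\nu_j$. So $u_j$ has at most $j$ zeroes.

By induction on $j$, it remains to show that $u_{j+1}$ has a zero in each component $(a,b)$ of $\{u_j\neq0\}$. If not, we may assume that both functions are positive on $(a,b)$. Then $W=\rho(u_j'u_{j+1}-u_ju_{j+1}')$ satisfies $W(a)\geq0\geq W(b)$. But $V$ is not almost everywhere zero on $(a,b)$, by \eqref{piece}, so \eqref{wronskian} gives $W(b)>W(a)$, a contradiction.
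\end{proof}

We come to the main step.

\begin{lemma}\label{extremal}
The function $\nu_k$ attains its maximum over $B$ at some $V\neq0$. If $u$ is an eigenfunction for $\nu_k(V)$, then $V=(|u|/\|u\|_{q+1})^{q-1}$.
\end{lemma}

\begin{proof}
Since $B$ is weakly compact, there is a maximizing sequence $V_i$ converging weakly to some $V\in B$. By Lemma \ref{compact} the set $\{v^2:\|v\|=1\}$ is relatively compact in $L^{(q+1)/2}$, and weak convergence is uniform on compact sets. Therefore
\[
|\nu_k(V_i)-\nu_k(V)|\leq\sup_{\|v\|=1}\Big|\int(V_i-V)v^2\rho\Big|\longrightarrow0.
\]
So $V$ is a maximizer, and $V\neq0$ because the maximum is positive.

Normalize $\|u\|=1$ and put $V^*=(|u|/\|u\|_{q+1})^{q-1}\in B$. For $0<s<1$ let $V_s=V+s(V^*-V)\in B$, and let $v_s$ be a unit eigenfunction for $\nu_k(V_s)$. As $s\to0$ we have $T_{V_s}\to T_V$ in norm, so $T_Vv_s-\nu_k(V)v_s\to0$. Since $T_V$ is compact, $v_s$ converges in $H$, along a sequence $s\to0$, to a unit eigenfunction for $\nu_k(V)$. This eigenvalue is simple, so after a change of signs the limit is $u$. For small $s$ in the sequence, the maximality of $V$ gives
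\[
s\int(V^*-V)v_su\rho=\langle T_{V_s}v_s,u\rangle-\langle v_s,T_Vu\rangle
=\big(\nu_k(V_s)-\nu_k(V)\big)\langle v_s,u\rangle\leq0.
\]
Dividing by $s$ and passing to the limit, we obtain
\[
\|u\|_{q+1}^2=\int V^*u^2\rho\leq\int Vu^2\rho\leq\|V\|_r\,\|u\|_{q+1}^2\leq\|u\|_{q+1}^2.
\]
So $\|V\|_r=1$ and equality holds in H\"older's inequality, which means that $V=V^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zeros}]
Take $V$ and $u$ from Lemma \ref{extremal}, and scale $u$ so that $V/\nu_k(V)=\lambda|u|^{q-1}$. By Lemma \ref{sturm}, $u$ has exactly $k$ zeroes in $(0,d)$, all simple, and
\begin{equation}\label{integral}
u'(t)=\frac1{\rho(t)}\int_0^tQu\rho,\qquad\text{where } Q=\lambda(1-|u|^{q-1}),
\end{equation}
with the analogous formula at $d$. In particular $u\in C^2(0,d)$ solves \eqref{ODE}. Only its behavior at the endpoints remains to be checked.

We first show that $u$ is bounded. By Lemma \ref{compact}, $|Q|w^2\leq Cw^{q+1}\in L^1$, so we can fix $c\in(0,d/2)$ with $\int_0^c|Q|w^2\rho\leq\frac12$. Integrating \eqref{integral} from $t<c$ to $c$ and changing the order of integration,
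\[
|u(t)|\leq|u(c)|+\int_0^c\min\{w(t)^2,w(s)^2\}\,|Q(s)u(s)|\,\rho(s)\,ds.
\]
For $\varepsilon>0$ the number $S_\varepsilon=\sup_{(0,c)}|u|/(1+\varepsilon w^2)$ is finite, because $|u|\leq Cw$. Apply the inequality $\min\{x,y\}(1+\varepsilon y)\leq y(1+\varepsilon x)$ with $x=w(t)^2$ and $y=w(s)^2$. It gives $S_\varepsilon\leq|u(c)|+\frac12S_\varepsilon$. Letting $\varepsilon\to0$, we get $|u|\leq2|u(c)|$ on $(0,c)$.

Since $t\rho\to0$ and $(t\rho)'=(1+th)\rho$, l'H\^opital's rule gives $\int_0^t\rho\sim t\rho(t)/N_1$. Hence, by \eqref{integral},
\begin{equation}\label{slope}
|u'(t)|\leq Ct\sup_{(0,t)}|u|\qquad\text{for small }t,
\end{equation}
and $u$ extends to a $C^1$ function with $u'(0)=0$. The same rule applied to \eqref{integral} now gives $u'(t)/t\to Q(0)u(0)/N_1$. So $u''=Qu-(th)(u'/t)$ has a limit at $0$, and $u$ is $C^2$ up to $0$. Finally, if $u(0)=0$, then \eqref{slope} gives $\sup_{(0,t)}|u|\leq Ct^2\sup_{(0,t)}|u|$. Then $u$ vanishes identically near $0$, although it has only $k$ zeroes in $(0,d)$. Thus $u(0)\neq0$. The same conclusions hold at $d$, and the proof is complete.
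\end{proof}

\end{document}
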